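\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\msc}{\mathfrak{m}}
\newcommand{\uG}{\underline{G}}
\newcommand{\tr}{\operatorname{tr}}
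\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\convd}{\overset{d}{\to}}

\title{Monitoring Deformed Wigner Matrices\\ in Arbitrary Dimension under a Sharp Tail Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D\"ornemann, Kokoszka, Kutta and Lee introduced a self-normalized detector for the emergence of a supercritical signal in a stream of deformed Wigner matrices. They derived its pivotal limit assuming that the training length is a power of the dimension, that the noise has all moments, and that the signal stays away from the critical value. We prove that the convergence is uniform in the dimension, for all signals below or inside the critical window, if the noise entries have tails $o(y^{-20/3})$. Within the Tracy--Widom universality class this tail condition is also necessary, and the range of signals cannot be enlarged. The assumption of a non-degenerate long-run variance is redundant for streams that are $\phi$-mixing in both directions of time, but cannot be dropped under $\phi$-mixing in one direction. Our main tool is a sharp moment theorem: the $p$th power of the rescaled largest eigenvalue is uniformly integrable, up to and including criticality, when the tails are $o(y^{-4-4p/3})$, and for i.i.d.\ entries only then.
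\end{abstract}

\section{Introduction}\label{s:i}
Suppose that symmetric $n\times n$ matrices
\begin{equation}\label{e:M}
\bM_t=s_t\bx_t\bx_t^\top+\bW_t/\sqrt n,\qquad t=1,2,\ldots,
\end{equation}
arrive one at a time. Here $\bW_t$ is noise, $\bx_t$ is a unit vector and $s_t\ge0$ is a signal strength. \citet{DKKL} proposed to follow the largest eigenvalues $\lambda_t=\lambda(\bM_t)$ and to raise an alarm when they become large relative to the first $m$ of them. Their main result, Theorem~5 of that paper, shows that the false alarm probability can be calibrated with a limit law free of nuisance parameters. We ask how far this calibration remains valid.

\textbf{Deformed Wigner matrices} By a Wigner matrix we mean a real symmetric matrix $\bW$ whose entries $w_{ij}$, $i\le j$, are independent and centered, with $\E w_{ij}^2=\sigma^2>0$ for $i\ne j$. Their laws may depend on $i,j$ and $n$. We speak of \emph{i.i.d.\ entries} if they all have one common law, the same for every $n$. Put
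\[
\bar F(y):=\sup_{n}\max_{i\le j\le n}\PR(|w_{ij}|>y).
\]
For $p>0$ we consider the tail condition
\begin{equation*}
y^{4+4p/3}\,\bar F(y)\to0,\qquad y\to\infty. \tag{$\mathrm T_p$}
\end{equation*}
The largest eigenvalue of $s\bx\bx^\top+\bW/\sqrt n$ is close to $2\sigma$ if $s\le\sigma$ and to $s+\sigma^2/s$ if $s>\sigma$. This is the Wigner version of the transition found by \citet{BBP}. It takes place in a critical window of width $n^{-1/3}$ around $s=\sigma$.

\textbf{Statistical model} For each $n$ there are two strictly stationary sequences $(\bM_t^{(1)})_{t\in\mathbb Z}$ and $(\bM_t^{(2)})_{t\in\mathbb Z}$ of the form \eqref{e:M}, with the same noise and with signals $(s_t^{(j)},\bx_t^{(j)})$ independent of $\bW_t$. The first has no supercritical signal. The second is only required to be ergodic. The hypotheses are
\begin{align*}
\mathsf H_0&:\ \bM_t=\bM_t^{(1)}\ \text{for all } t,\\
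\mathsf H_1&:\ \bM_t=\bM_t^{(1)}\ \text{for } t\le m+k^*,\qquad \bM_t=\bM_t^{(2)}\ \text{for } t>m+k^*,
\end{align*}
where $m$ is the training length and $k^*\ge0$ is unknown. We omit the superscript $(1)$ under $\mathsf H_0$.

\textbf{Main contributions} The theorem of \citet{DKKL} has five hypotheses: $m\asymp n^\theta$ for some $\theta>0$, bounded moments of every order, a signal law with compact support in $[0,\sigma)$, geometric $\phi$-mixing, and a lower bound on a long-run variance. We treat them in turn.
\begin{enumerate}
\item No relation between $m$ and $n$ is needed. The convergence as $m\to\infty$ is uniform in $n$ (Theorem~\ref{t:main}).
\item The moment assumption is replaced by $(\mathrm T_2)$, that is, $y^{20/3}\bar F(y)\to0$. For i.i.d.\ entries in the Tracy--Widom universality class this is necessary and sufficient (Theorem~\ref{t:sharp}(a)).
\item The signal may have any law on $[0,\sigma(1+Kn^{-1/3})]$, for any fixed $K$. The result fails if $K$ tends to infinity, however slowly (Theorem~\ref{t:sharp}(b)).
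\item Geometric $\phi$-mixing is relaxed to $\sum_j\rho(2^j)<\infty$. This admits Gaussian autoregressive noise, which is not $\phi$-mixing.
\item The bound on the long-run variance holds automatically if the stream is also $\phi$-mixing both forwards and backwards. Under geometric $\phi$-mixing in the usual direction alone, the false alarm probability can tend to one without it (Theorem~\ref{t:lrv}).
\end{enumerate}
The first three improvements rest on Theorem~\ref{t:mom}, a result about a single matrix. We do not claim that the mixing rate is optimal, and we give no rate of convergence.

Section~\ref{s:lit} discusses earlier work. The limit theory is stated in Section~\ref{s:mt}, and Section~\ref{s:sh} examines its assumptions. All proofs are in Section~\ref{s:p}.

\section{Related research}\label{s:lit}
\textbf{Monitoring} Open-ended monitoring after a training period goes back to \citet{CSW}, and self-normalization was used in this setting by \citet{CNY}. The model and the detector studied here are those of \citet{DKKL}. Lacking moment bounds for the eigenvalues, they truncate at distance $n^{\varepsilon-2/3}$ from the edge and absorb the factor $n^\varepsilon$ into a polynomial rate of Gaussian approximation. This is what ties $m$ to $n$. We know of no later improvement of their theorem; \citet{BCLQ} consider spectral monitoring of covariance matrices. Once the moment bounds are available, our time series argument is classical; see \citet{Ibr}, \citet{Shao} and, for triangular arrays, \citet{MPU}.

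\textbf{Random matrix theory} For i.i.d.\ entries, \citet[Theorem~1.2]{LY} proved that the Tracy--Widom law holds if and only if $y^4\bar F(y)\to0$. The mechanism, described by \citet{BBPo}, is that one entry of size $\sqrt n$ creates an outlier. Theorem~\ref{t:mom} is the analogous criterion for moments. We use both the decomposition of Lee and Yin into small and large entries and their estimates for the small part.

Without a deformation, tail bounds on the scale $n^{-2/3}$ are due to \citet{LR} for Gaussian entries and to \citet{EX} for entries with all moments. \citet{BLZ} obtained a variance bound by combining the Gaussian tails with quantitative universality, and we use the same device in \eqref{e:undef}. Variance bounds under polynomial tails, not claimed to be optimal, appear in \citet{Feng}. With a deformation, \citet{KY13} locate the largest eigenvalue throughout the transition for subexponential entries, up to diverging logarithmic factors, and \citet{GHLZ} prove laws of large numbers under finite moments. For critical limit laws in Gaussian models, see \citet{BV}, \citet{BGS} and \citet{BWZ}.

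At criticality we need an isotropic resolvent bound with no diverging factor (Lemma~\ref{l:iso}). For the trace of the resolvent, such bounds are due to \citet{CMS} and \citet{GNT}, and our Lemma~\ref{l:av} is a variant of theirs. We use the cumulant expansion of \citet{KKP} in the recursive form of \citet{LS} and \citet{HKR}, and a multiplicative descent in the spectral parameter as in \citet{CMS} and \citet{KY17}.

\section{Detecting the transition in arbitrary dimension}\label{s:mt}

\subsection{Notation and mathematical preliminaries}
\textbf{Mixing coefficients} Let $\mathcal P$ and $\mathcal F_r$ be the $\sigma$-algebras generated by $(\bM_t)_{t\le0}$ and $(\bM_t)_{t\ge r}$ under $\mathsf H_0$. Define
\begin{align*}
\rho(r)&:=\sup_n\sup\{|\operatorname{Corr}(f,g)|:f\in L^2(\mathcal P),\ g\in L^2(\mathcal F_r)\},\\
\phi(r)&:=\sup_n\sup\{|\PR(A'\mid A)-\PR(A')|:A\in\mathcal P,\ A'\in\mathcal F_r,\ \PR(A)>0\}.
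\end{align*}
Exchanging $\mathcal P$ and $\mathcal F_r$ in the second line defines $\phi^{\rm rev}(r)$. It is classical that $\rho(r)\le2\sqrt{\phi(r)}$.

\textbf{The Tracy--Widom distribution} Let $\zeta$ have the Tracy--Widom law of the Gaussian Orthogonal Ensemble (GOE). Its two tails are of different orders \citep{RRV}:
\begin{equation}\label{e:TW}
-\log\PR(\zeta>y)\asymp y^{3/2},\qquad -\log\PR(\zeta<-y)\asymp y^3,\qquad y\to\infty .
\end{equation}

\textbf{Additional notation} Positive constants $c,C$ may change from line to line and never depend on $m$ or $n$. We write $\|\cdot\|_q$ for the $L^q$ norm of a random variable and $\|\cdot\|$ for the Euclidean and spectral norms. Symmetric matrices are ordered as quadratic forms. For deterministic $s$ and $\bx$, put
\[
Z_n(s,\bx):=\frac{n^{2/3}}{\sigma}\Big(\lambda\big(s\bx\bx^\top+\bW/\sqrt n\big)-2\sigma\Big),\qquad Z_n^0:=Z_n(0,\bx).
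\]
This is nondecreasing in $s$. Likewise, $Z_t:=n^{2/3}(\lambda_t-2\sigma)/\sigma$.

\subsection{Statistical methodology}
The detector of \citet{DKKL} is $\Gamma_{n,m}(k):=D_m(k)/V_m$, where
\begin{align*}
D_m(k)&:=\frac{n^{2/3}\sqrt m}{m+k}\bigg(\sum_{t=m+1}^{m+k}\lambda_t-\frac km\sum_{t=1}^m\lambda_t\bigg),\\
V_m&:=\frac{n^{2/3}}{m^{3/2}}\sum_{t=1}^m\bigg|\sum_{u=1}^t\lambda_u-\frac tm\sum_{u=1}^m\lambda_u\bigg|.
\end{align*}
If $V_m=0$, the ratio is read as $+\infty$ when $D_m(k)>0$ and as $0$ otherwise. With $B$ a standard Brownian motion, let
\[
\Gamma^*_{n,m}:=\sup_{k\ge1}\Gamma_{n,m}(k),\qquad
\Xi:=\sup_{x\ge0}\frac{B(1+x)-(1+x)B(1)}{(1+x)\int_0^1|B(u)-uB(1)|\,du}.
\]
An alarm is raised when $\Gamma_{n,m}(k)$ first exceeds $q_{1-\alpha}$, the $(1-\alpha)$-quantile of $\Xi$.

\subsection{Theoretical analysis}
\textbf{Moments of eigenvalues} We begin with two results on a single matrix. They are proved in Section~\ref{ss:rmt}.

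\begin{theorem}[Sharp moment condition]\label{t:mom}
Let $p>0$ and $K\ge0$.
\begin{itemize}
\item[(a)] If $(\mathrm T_p)$ holds, then the family
\[
\big\{|Z_n(s,\bx)|^p:\ n\ge1,\ \|\bx\|=1,\ 0\le s\le\sigma(1+Kn^{-1/3})\big\}
\]
is uniformly integrable. Moreover, $Z_n^0\convd\zeta$, and so $\E|Z^0_n|^p\to\E|\zeta|^p$.
\item[(b)] If the entries are i.i.d.\ and $(|Z_n^0|^p)_n$ is uniformly integrable, then $(\mathrm T_p)$ holds.
\end{itemize}
\end{theorem}

The exponent has a simple origin. An entry of order $\sqrt n$ occurs with probability about $n^2\bar F(\sqrt n)$ and makes $Z_n^0$ of order $n^{2/3}$. Condition $(\mathrm T_p)$ says that this event contributes $o(1)$ to the $p$th moment. Part (a) shows that there is no other obstruction, even for a critical signal concentrated on a few coordinates.

\begin{lemma}[Leaving the critical window]\label{l:sup}
If $(\mathrm T_2)$ holds, there is a constant $C$ such that for every $u\ge1$,
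\[
\liminf_{n\to\infty}\inf_{\|\bx\|=1}\PR\Big(Z_n\big(\sigma(1+6\sqrt u\,n^{-1/3}),\bx\big)\ge u-1\Big)\ge1-\frac Cu .
\]
\end{lemma}

\textbf{Gaussian approximation} The next two assumptions concern the pre-change sequence.

\begin{assumption}\label{a:1}
The Wigner matrices $\bW_t$ satisfy $y^{20/3}\bar F(y)\to0$. For each $n$ and $t$, the pair $(s_t,\bx_t)$ is independent of $\bW_t$, and $0\le s_t\le\sigma(1+Kn^{-1/3})$, where $K\ge0$ is fixed.
\end{assumption}

\begin{assumption}\label{a:2}
For each $n$, the sequence $(\bM_t)_{t\in\mathbb Z}$ is strictly stationary, and $\sum_{j\ge0}\rho(2^j)<\infty$.
\end{assumption}

The law of the signal may depend on $n$. By Theorem~\ref{t:mom} and conditioning, the variables $Z_t^2$ are uniformly integrable over $n$. We can therefore work with the untruncated quantities
\[
X_t:=Z_t-\E Z_t,\qquad S_N:=\sum_{t=1}^NX_t,\qquad v_n(N):=\E S_N^2,\qquad \tau_n:=\lim_{N\to\infty}\frac{v_n(N)}N .
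\]
The limit exists by part (a) of the next theorem.

\begin{assumption}\label{a:3}
There is an integer $n_0$ with $\inf_{n\ge n_0}\tau_n>0$.
\end{assumption}

For $n\ge n_0$, define $P_m(y):=S_{\lfloor my\rfloor}/\sqrt{m\tau_n}$, $y\ge0$.

\begin{theorem}[Gaussian approximation]\label{t:G}
Suppose that Assumptions \ref{a:1} and \ref{a:2} hold.
\begin{itemize}
\item[(a)] The limits $\tau_n$ exist and are bounded, and $\sup_n|v_n(N)/N-\tau_n|\to0$ as $N\to\infty$.
\item[(b)] If Assumption \ref{a:3} also holds, then $P_m\convd B$ in $D[0,T]$ as $m\to\infty$, for every $T>0$ and every sequence $n=n_m\ge n_0$.
\end{itemize}
\end{theorem}

\begin{lemma}[Tail bound]\label{l:tail}
Under Assumptions \ref{a:1}--\ref{a:3}, we have $\E\sup_{y\ge T}|P_m(y)|/y\le C/\sqrt T$ for all $m,T\ge1$ and $n\ge n_0$.
\end{lemma}

These two statements lead to our main result.

\begin{theorem}\label{t:main}
Under $\mathsf H_0$ and Assumptions \ref{a:1}--\ref{a:3},
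\[
\lim_{m\to\infty}\ \sup_{n\ge n_0}\ \sup_{q\in\R}\big|\PR(\Gamma^*_{n,m}\le q)-\PR(\Xi\le q)\big|=0 .
\]
\end{theorem}

Theorem~\ref{t:main} contains Theorem~5 of \citet{DKKL}; we check this at the end of Section~\ref{ss:main}. It also extends their guarantees for the test. Below, $Z_t^{(j)}$ denotes $Z_t$ computed from $\bM_t^{(j)}$.

\begin{corollary}\label{c:test}
Let Assumptions \ref{a:1}--\ref{a:3} hold, and let $n\ge n_0$ and $k^*<\infty$ depend on $m$ in an arbitrary way.
\begin{itemize}
\item[(a)] Under $\mathsf H_0$, $\PR(\Gamma^*_{n,m}>q_{1-\alpha})\to\alpha$ as $m\to\infty$.
\item[(b)] Under $\mathsf H_1$, $\PR(\Gamma^*_{n,m}>q_{1-\alpha})\to1$ if $\sqrt m\,(\E Z_0^{(2)}-\E Z_0^{(1)})\to\infty$. There is a constant $K'$ such that this holds whenever $s_t^{(2)}\ge\sigma(1+K'n^{-1/3})$ almost surely.
\end{itemize}
\end{corollary}

\begin{remark}
Stationarity under $\mathsf H_0$ cannot be replaced by the requirement that every $s_t$ be subcritical. If $\bx$ is uniform on the sphere, testing with the top eigenvector of $\bW$ shows that raising the strength from $0$ to $s$ raises the expected largest eigenvalue by at least $s/n$. By Corollary~\ref{c:test}(b), this triggers an alarm for any fixed $s>0$ once $m/n^{2/3}\to\infty$.
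\end{remark}

\section{Sharpness of the assumptions}\label{s:sh}
In this section, ``as $m,n\to\infty$'' means along every sequence with $\min(m,n)\to\infty$.

\textbf{Tails and signal strength} Neither restriction in Assumption~\ref{a:1} can be relaxed, even for independent observations.

\begin{theorem}\label{t:sharp}
Let the matrices $\bW_t$ be independent and identically distributed in $t$.
\begin{itemize}
\item[(a)] Suppose that $s_t=0$ and that the entries are i.i.d.\ with $y^4\bar F(y)\to0$. Then $\Gamma^*_{n,m}\convd\Xi$ as $m,n\to\infty$ if and only if $y^{20/3}\bar F(y)\to0$.
\item[(b)] Suppose that $(\mathrm T_2)$ holds and $0\le K_n\to\infty$. There are signals, i.i.d.\ in $t$ and independent of the noise, with $0\le s_t\le\sigma(1+K_nn^{-1/3})$, for which the convergence $\Gamma^*_{n,m}\convd\Xi$ as $m,n\to\infty$ fails.
\end{itemize}
\end{theorem}

For example, Student entries with five, six or seven degrees of freedom all give Tracy--Widom fluctuations, but only the last gives the limit $\Xi$ uniformly in the dimension. We make no claim about entries outside the Tracy--Widom class.

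\textbf{The long-run variance} A vanishing long-run variance requires upward excursions of $\lambda_t$ to be cancelled by downward ones. The asymmetry in \eqref{e:TW} makes this difficult.

\begin{theorem}\label{t:lrv}
\begin{itemize}
\item[(a)] Suppose that Assumptions \ref{a:1} and \ref{a:2} hold, and that $\max\{\phi(r),\phi^{\rm rev}(r)\}<1$ for some $r\ge1$. Then Assumption \ref{a:3} holds.
\item[(b)] There are strictly stationary sequences of GOE matrices, with $s_t=0$ and $\phi(r)\le Ce^{-cr}$, such that $\Gamma^*_{n,m}\to\infty$ in probability as $m,n\to\infty$.
\end{itemize}
\end{theorem}

Part (a) covers independent streams and streams with a bounded range of dependence. Part (b) shows that the non-degeneracy assumption can be removed neither from Theorem~\ref{t:main} nor from the theorem of \citet{DKKL}.

\begin{remark}
In the simulations of \citet{DKKL}, the noise entries are independent Gaussian AR(1) processes with coefficients in $(0,0.9)$, and the signals are i.i.d. Fix the coefficients. This noise is not $\phi$-mixing, because conditioning on a very large entry at time $0$ makes that entry positive at time $r$ with probability close to one. Our assumptions do hold. By the Hermite expansion, the transition operator of $(\bW_t,s_t,\bx_t)$ is self-adjoint, with spectrum in $[0,0.9]$ on centered functions. Hence $\rho(r)\le0.9^r$ and all autocovariances of $Z_t$ are nonnegative. So $\tau_n\ge\Var Z_t\ge\PR(Z_n^0>\E Z_t+1)$, which is bounded below for large $n$ by Theorem~\ref{t:mom}.
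\end{remark}

\section{Proofs and further theoretical results}\label{s:p}
By scaling, we take $\sigma=1$. Sections \ref{ss:rmt} and \ref{ss:au} concern a single matrix and do not use the other subsections.

\subsection{Proofs of Theorem \ref{t:G} and Lemma \ref{l:tail}}
Theorem~1.1 of \citet{Shao} states the following. If $(Y_t)$ is centered and stationary, with maximal correlation coefficients at most $\rho(\cdot)$, and $q\ge2$, then
\begin{align*}
\E\max_{k\le N}\Big|\sum_{t=1}^kY_t\Big|^q\le{}& CN^{q/2}\exp\Big(C\sum_{j\le\log_2 N}\rho(2^j)\Big)\|Y_0\|_2^q\\
&+CN\exp\Big(C\sum_{j\le\log_2 N}\rho(2^j)^{2/q}\Big)\|Y_0\|_q^q,
\end{align*}
where $C$ depends only on $q$ and $\rho(\cdot)$. The second exponential is always $N^{o(1)}$. Under Assumption~\ref{a:2} we thus have
\begin{equation}\label{e:max}
\E\max_{k\le N}\Big|\sum_{t=1}^kY_t\Big|^2\le CN\|Y_0\|_2^2,\qquad
\E\max_{k\le N}\Big|\sum_{t=1}^kY_t\Big|^4\le CN^2\|Y_0\|_\infty^4 .
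\end{equation}

\textbf{Proof of (a)} By \eqref{e:max}, $v_n(N)\le CN$. Consider the sums over two disjoint blocks of length $N$, and split off the first $r=\lceil\sqrt N\rceil$ terms of the later one. This bounds the absolute value of their covariance by $C\sqrt{Nr}+C\rho(r)N$. Hence, for every integer $l\ge1$,
\begin{equation}\label{e:dbl}
\Big|\frac{v_n(lN)}{lN}-\frac{v_n(N)}N\Big|\le Cl\Big(N^{-1/4}+\rho(\lceil\sqrt N\rceil)\Big).
\end{equation}
Apply this with $l=2$ along the sequence $2^jN$, $j\ge0$. The errors are summable, and their sum tends to $0$ as $N\to\infty$. So $v_n(2^jN)/(2^jN)$ has a limit, whose distance from $v_n(N)/N$ tends to $0$ as $N\to\infty$, uniformly in $n$. This limit does not depend on $N$, by \eqref{e:dbl} with $(l,N)$ replaced by $(N,2^j)$.

\textbf{Proof of (b)} Split $X_t$ into the centered versions of $X_t\I\{|X_t|\le A\}$ and $X_t\I\{|X_t|>A\}$. The $L^2$ norm of the second part tends to $0$ as $A\to\infty$, uniformly in $n$. Apply the fourth moment bound in \eqref{e:max} to the first part and the second moment bound to the second. It follows that $\max_{k\le N}S_k^2/N$ is uniformly integrable over $N$ and $n$. By stationarity, $(P_m)$ is then tight with continuous limit points \citep[Theorems 8.4 and 15.5]{Bil}.

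Since $\rho(r)\to0$, the increments of a limit point over separated intervals are independent. By continuity, so are its increments over adjacent intervals. By uniform integrability and (a), its value at $y$ has mean $0$ and variance $y$. It is therefore a standard Brownian motion.

\textbf{Proof of Lemma \ref{l:tail}} By \eqref{e:max}, the expectation is at most
\[
\sum_{j\ge0}(2^jT)^{-1}\,\E\sup_{y\le2^{j+1}T}|P_m(y)|\le C\sum_{j\ge0}(2^jT)^{-1/2}\le\frac C{\sqrt T}. \tag*{$\square$}
\]

\subsection{Proof of Theorem \ref{t:main}}\label{ss:main}
Let $B^\circ(u):=B(u)-uB(1)$ for $u\in[0,1]$. This bridge is independent of $(B(y))_{y\ge1}$. By time inversion and the reflection principle, $\sup_{y\ge1}B(y)/y-B(1)$ is distributed as $|\mathcal N|$, where $\mathcal N$ is standard normal. So $\Xi$ is distributed as $|\mathcal N|/\int_0^1|B^\circ|$ with independent numerator and denominator, and its distribution function is continuous. The denominator dominates the absolute values of the independent normal variables $\int_0^1B^\circ(u)\sin(\pi ju)\,du$, $j=1,\ldots,4$. It is thus below $\varepsilon$ with probability $O(\varepsilon^4)$, and we record for later use that
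\begin{equation}\label{e:Xi}
\E\,\Xi^2<\infty .
\end{equation}

Fix any sequence $n=n_m\ge n_0$. With $y=1+k/m$,
\[
\frac{D_m(k)}{\sqrt{\tau_n}}=\frac{P_m(y)}y-P_m(1),\qquad
\frac{V_m}{\sqrt{\tau_n}}=\frac1m\sum_{t=1}^m\Big|P_m\Big(\frac tm\Big)-\frac tmP_m(1)\Big|.
\]
Let $T\ge2$ be an integer. By Theorem~\ref{t:G}, the maximum of the first expression over $y\le T$ and the second expression converge jointly to their Brownian counterparts. Removing the restriction $y\le T$ changes the maximum by at most $2\sup_{y\ge T}|P_m(y)|/y$. By Lemma~\ref{l:tail}, this tends to $0$ in probability as $T\to\infty$, uniformly in $m$, and the same holds for $B$. Since $\int_0^1|B^\circ|>0$ almost surely, $\Gamma^*_{n,m}\convd\Xi$. The convergence is uniform in $q$ by P\'olya's theorem, and uniform in $n$ because $(n_m)$ was arbitrary. \qed

\medskip
The hypotheses of \citet{DKKL} plainly imply Assumptions \ref{a:1} and \ref{a:2}. Their variance condition concerns $Y_t=\I\{|Z_t|<n^\varepsilon\}\big(Z_t-\E[Z_t\mid|Z_t|<n^\varepsilon]\big)$. Uniform integrability gives $\|Y_t-X_t\|_2\to0$. By \eqref{e:max}, the long-run variances of $Y_t$ and $X_t$ then differ by $o(1)$, so their condition implies Assumption~\ref{a:3}.

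\subsection{Proof of Corollary \ref{c:test}}
Part (a) follows from Theorem~\ref{t:main}. Under $\mathsf H_1$, the ergodic theorem gives, for fixed $m,n,k^*$,
\[
\lim_{k\to\infty}D_m(k)=\sqrt m\,\big(\E Z_0^{(2)}-\E Z_0^{(1)}\big)-\sqrt{\tau_n}\,P_m(1)\qquad\text{almost surely},
\]
where the value $+\infty$ is allowed. Since $\sqrt{\tau_n}P_m(1)$ and $V_m$ are $O_P(1)$, the first claim of (b) follows.

By Theorem~\ref{t:mom}, $\E|Z_0^{(1)}|$ and $\E|Z_n^0|$ are bounded by a constant $C_1$. Choose $u$ in Lemma~\ref{l:sup} such that $C/u\le1/4$ and $(u-1)/2\ge2C_1+1$, and let $K'\ge6\sqrt u$. Monotonicity in $s$ gives $\E Z_0^{(2)}\ge(u-1)/2-C_1\ge\E Z_0^{(1)}+1$ for all large $n$. For the finitely many remaining $n$, testing with $\bx_0^{(2)}$ gives $\E\lambda(\bM_0^{(2)})\ge\E s_0^{(2)}$. So $\E Z_0^{(2)}\ge\E Z_0^{(1)}+1$ holds for all $n$ after increasing $K'$. \qed

\subsection{Proofs of Theorem \ref{t:mom} and Lemma \ref{l:sup}}\label{ss:rmt}
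\textbf{Preliminaries} An event holds with overwhelming probability (w.o.p.) if its complement has probability $O(n^{-D})$ for every $D$. We write $U\prec V$ if $|U|\le n^\varepsilon V$ w.o.p.\ for every $\varepsilon>0$. These statements are uniform in all deterministic vectors and spectral parameters. In expectations of polynomially bounded variables, the exceptional events contribute $O(n^{-D})$.

Let $\bH=(h_{ij})$ be symmetric, with independent centered entries for $i\le j$ and $\E h_{ij}^2=1/n$ for $i\ne j$. We call $\bH$ \emph{truncated} if, for some $\delta\in(0,1/18]$ and all $i,j$,
\[
|h_{ij}|\le Cn^{-\delta},\qquad \E|h_{ij}|^3\le Cn^{-3/2},\qquad \E h_{ij}^4\le Cn^{-2}\log n .
\]
For an integer $\nu\ge1$, we call it \emph{$\nu$-regular} if in addition the absolute moments of $\sqrt n\,h_{ij}$ of orders $4$ and $(4\nu+7)/3$ are bounded. Eigenvalues are labelled $\mu_1\ge\dots\ge\mu_n$. The facts we need about these matrices are Lemmas \ref{l:LY}--\ref{l:crit} in Section~\ref{ss:au}.

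\textbf{Small and large entries} Assume that $\bar F(y)\le Cy^{-a}$ for some $a\ge4$, and let $n$ be large. Fix $\delta\in(0,1/18]$, put $\ell:=n^{1/2-\delta}$, and call $w_{ij}$ \emph{large} if $|w_{ij}|>\ell$. Let $J$ be the number of large entries with $i\le j$. Then
\begin{equation}\label{e:J}
\E J\le n^2\bar F(\ell)\le Cn^{2-a/2+a\delta}.
\end{equation}
Obtain $\bW'$ from $\bW$ by replacing each large entry by an independent draw from its conditional law given $|w_{ij}|\le\ell$. Then $\bH':=\bW'/\sqrt n$ is independent of the positions and values of the large entries. Moreover,
\[
\bW/\sqrt n=\bH'+\mathbf R,
\]
where $\mathbf R$ is a sum of $J$ matrices. Each is supported on one pair $(i,j),(j,i)$, has norm at most $2|w_{ij}|/\sqrt n$, and has at most one negative eigenvalue. By Weyl's inequalities, for $J<n$ and $s\ge0$,
\begin{equation}\label{e:low}
\lambda(s\bx\bx^\top+\bW/\sqrt n)\ge\mu_{J+1}(\bH').
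\end{equation}

We have $|\E w'_{ij}|\le C\ell^{-3}$ and, for $i\ne j$, $|\Var w'_{ij}-1|\le C\ell^{-2}$. Center all entries of $\bH'$ and rescale the off-diagonal ones to variance $1/n$. The resulting matrix $\bH$ is truncated. The mean of $\bH'-\bH$ has norm at most $C\sqrt n\,\ell^{-3}$. Its centered part has entries $\epsilon_{ij}h_{ij}$ with deterministic $\epsilon_{ij}=O(\ell^{-2})$, and so has norm $\prec\ell^{-2}$ by the matrix Bernstein inequality \citep{Tropp}. Hence
\begin{equation}\label{e:close}
\|\bH'-\bH\|\le n^{-3/4}\quad\text{w.o.p.}
\end{equation}
Both matrices always have norm $O(n)$.

\textbf{Proof of Theorem \ref{t:mom}(a)} Let $a=4+4p/3$ and take $\delta$ with $a\delta<\min(p,2)/3$. By \eqref{e:J}, $\E J\le Cn^{-c}$. Together with \eqref{e:close} and \eqref{e:undef}, this gives $Z_n^0\convd\zeta$. Choose an integer $\nu$ with $p<\nu<p+5/4$. Then $(4\nu+7)/3<a$, so $\bH$ is $\nu$-regular.

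Fix $\bx$ and $s\le\bar s:=1+Kn^{-1/3}$, and write $Z=Z_n(s,\bx)$. Let $\mathcal B$ be the event that at least one of the following occurs:
\begin{itemize}
\item some entry satisfies $|w_{ij}|>\sqrt n/4$;
\item $J\ge2$;
\item there is a large entry $w_{ij}$ with $\max(x_i^2,x_j^2)>n^{-1/3}$.
\end{itemize}
The last case concerns at most $n^{4/3}$ positions. Thus
\begin{equation}\label{e:B}
\PR(\mathcal B)\le n^2\bar F(\sqrt n/4)+Cn^{-4p/3+2a\delta}+Cn^{-2/3-2p/3+a\delta}=o(n^{-2p/3}).
\end{equation}
The event $\mathcal B$ is independent of $\bH'$. We claim that, uniformly in $s$ and $\bx$,
\begin{equation}\label{e:two}
\E\big[|Z|^q\,\I\{\mathcal B^c\}\big]\le C_q\quad\text{for }0<q<\nu,\qquad\qquad \E\big[|Z|^p\,\I\{\mathcal B\}\big]\to0 .
\end{equation}
Taking $q\in(p,\nu)$, this proves (a), because for each fixed $n$ the family is dominated by an integrable variable.

For the first claim, work on $\mathcal B^c$. If $J=0$, put $\Pi_0=0$. If $J=1$ and $w_{ij}$ is the large entry, let $\Pi_0$ be the projection onto the span of $\be_i$ and $\be_j$. In both cases $\mathbf R\le\Pi_0/2$ and $b:=\|\Pi_0\bx\|^2\le2n^{-1/3}$. For $y=\bar s(1+b)\ge1$,
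\[
\bar s\,\bx^\top(y-\Pi_0/2)^{-1}\bx=\bar s\Big(\frac{1-b}y+\frac b{y-1/2}\Big)\le\frac{\bar s(1+b)}y=1 .
\]
This means that $\bar s\bx\bx^\top+\Pi_0/2\le y$. Consequently
\[
s\bx\bx^\top+\mathbf R\le\big(1+(3K+2)n^{-1/3}\big)\Pi,
\]
where $\Pi$ is the projection onto the span of $\bx$ and the range of $\Pi_0$. It has rank at most three and is independent of $\bH'$. Conditioning on the large entries, Lemma~\ref{l:crit} and \eqref{e:close} bound the $q$th moment of the positive part $Z_+$ on $\mathcal B^c$. For the negative part, use \eqref{e:low}. The event $J=0$ contributes $O(1)$ by \eqref{e:undef}. The event $J=1$ contributes $O(n^\varepsilon\E J)=o(1)$ by Lemma~\ref{l:LY}(ii).

For the second claim, note that $n^{-2/3}|Z|\le C+\|\bH'\|+2J\max_{i,j}|w_{ij}|/\sqrt n$ and $\E\|\bH'\|^p\le C$. By independence,
\begin{align*}
n^{-2p/3}\,\E\big[|Z|^p\I\{\mathcal B\}\big]\le{}& C\,\PR(\mathcal B)+C\,\E\big[J^p\I\{J\ge2\}\big]\\
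&+C\,\E(1+J)^p\sum_{i\le j}n^{-p/2}\,\E\big[|w_{ij}|^p\I\{|w_{ij}|>\sqrt n\}\big].
\end{align*}
Since $\PR(J=j)\le(\E J)^j/j!$, the second term is $O((\E J)^2)$, and $\E(1+J)^p\le C$. By $(\mathrm T_p)$ and $p<a$, the sum is $o(n^{2-a/2})$. All three terms are therefore $o(n^{-2p/3})$, which proves \eqref{e:two}.

\textbf{Proof of Theorem \ref{t:mom}(b)} Testing with $(\be_i\pm\be_j)/\sqrt2$ gives $\lambda(\bW)\ge|w_{ij}|+(w_{ii}+w_{jj})/2$. Apply this to the first off-diagonal entry, in a fixed order, with $|w_{ij}|>4\sqrt n$. The diagonal is independent of this choice. Hence, for i.i.d.\ entries and large $n$,
\begin{equation}\label{e:out}
\PR(Z_n^0>n^{2/3})\ge\tfrac12\PR\Big(\max_{i<j}|w_{ij}|>4\sqrt n\Big)\ge c\min\{1,n^2\bar F(4\sqrt n)\}.
\end{equation}
Uniform integrability makes the left side $o(n^{-2p/3})$. As $\bar F$ is monotone, $(\mathrm T_p)$ follows.

\textbf{Proof of Lemma \ref{l:sup}} Let $\kappa=un^{-2/3}$, $s=1+6\sqrt\kappa$ and $z=2+\kappa+\mathrm i\kappa$. Since $\PR(J=0)\to1$ and \eqref{e:close} holds, it suffices to show that $\lambda(\bH+s\bx\bx^\top)\ge2+\kappa$ with probability at least $1-C/u$. By Lemma~\ref{l:iso} with $\nu=1$, Chebyshev's inequality and \eqref{e:msc}, we have $\Re\,\bx^\top(z-\bH)^{-1}\bx\ge1-3\sqrt\kappa$ with that probability. On this event, $\lambda(\bH+s\bx\bx^\top)<2+\kappa$ would imply
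\[
1>s\,\bx^\top(2+\kappa-\bH)^{-1}\bx\ge s\Re\,\bx^\top(z-\bH)^{-1}\bx\ge(1+6\sqrt\kappa)(1-3\sqrt\kappa).
\]
This is false once $\kappa\le1/36$. \qed

\subsection{Proof of Theorem \ref{t:sharp}}
\textbf{A necessary condition} The following claim is in the spirit of the characterization of asymptotically normal Student statistics by \citet{GGM}. Suppose that for each $n$ the $Z_t$ are i.i.d.\ copies of a variable $Z$, that the laws of $Z$ are tight in $n$, and that $\Gamma^*_{n,m}\convd\Xi$ as $m,n\to\infty$. Then for every $\varepsilon>0$ there are $y_0\ge1$ and $n_1$ such that
\begin{equation}\label{e:nec}
y^2\,\PR(Z>y)\le\varepsilon\,\E\min(Z^2,y^2)\qquad\text{for all } y\ge y_0,\ n\ge n_1 .
\end{equation}

To prove this, put $U:=\E\min(Z^2,y^2)$, which we may assume positive. Fix $\beta\in(0,1/64]$ and let $m:=\lfloor\beta y^2/U\rfloor$. By tightness, $m\to\infty$ as $y\to\infty$, uniformly in $n$. Also $\PR(|Z|>y)\le\beta/m$. Let $\mathcal E$ be the event that $Z_{t_0}>y$ for one $t_0\in(m,2m]$, while $|Z_t|\le y$ for all other $t\in[1,2m]$. Then
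\[
\PR(\mathcal E)\ge m\,\PR(Z>y)(1-2\beta)\ge\frac m2\,\PR(Z>y).
\]
Given $\mathcal E$ and $t_0$, the other $2m-1$ variables are i.i.d.\ with second moment at most $2U$. Write $2\sqrt m\,D_m(m)=Z_{t_0}-R$. Conditionally, $\E R^2\le4mU$ and $\E V_m\le\sqrt U$. So with conditional probability at least $1/2$, both $|R|\le4\sqrt{mU}$ and $V_m\le4\sqrt U$. Since $y\ge\sqrt{mU/\beta}$, we then have $\Gamma_{n,m}(m)>1/(16\sqrt\beta)$. Using $m\ge\beta y^2/(2U)$, we obtain
\[
\frac{y^2\,\PR(Z>y)}U\le\frac8\beta\,\PR\Big(\Gamma^*_{n,m}>\frac1{16\sqrt\beta}\Big)\longrightarrow\frac8\beta\,\PR\Big(\Xi>\frac1{16\sqrt\beta}\Big)
\]
as $y,n\to\infty$. By \eqref{e:Xi}, the limit tends to $0$ with $\beta$. This proves \eqref{e:nec}.

\textbf{Proof of (a)} Sufficiency follows from Theorems \ref{t:main} and \ref{t:lrv}(a). For necessity, $Z=Z_n^0$ is tight by the theorem of Lee and Yin recalled in Section~\ref{s:lit}, so \eqref{e:nec} holds.

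We first show that $(\mathrm T_p)$ holds for every $p<2$. Use the decomposition of Section~\ref{ss:rmt} with $a=4$. By \eqref{e:J} and Chernoff's bound, $J\le n^{5\delta}$ w.o.p. Then \eqref{e:low}, \eqref{e:close} and Lemma~\ref{l:LY}(ii) give $Z\ge-n^{4\delta}$ w.o.p. Hence, for large $n$ and $y\le n^{2/3}$,
\[
\E\min(Z^2,y^2)\le h(y):=2n^{8\delta}+\int_0^y2u\,\PR(Z>u)\,du .
\]
By \eqref{e:nec}, $h'(y)\le2\varepsilon h(y)/y$ almost everywhere on $[y_0,n^{2/3}]$. Integrating,
\[
n^{4/3}\,\PR(Z>n^{2/3})\le h(n^{2/3})\le(2n^{8\delta}+y_0^2)\,n^{4\varepsilon/3}.
\]
As $\delta$ and $\varepsilon$ are arbitrarily small, \eqref{e:out} yields $(\mathrm T_p)$ for all $p<2$.

Now use \eqref{e:B} and \eqref{e:two} with $p=15/8$, $\nu=3$, $q=2$ and $\delta=1/18$. The last two terms of the bound in \eqref{e:B} are $o(n^{-4/3})$. So
\[
\E\min(Z^2,n^{4/3})\le C+n^{4/3}\,\PR(\mathcal B)\le C+n^{10/3}\bar F(\sqrt n/4).
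\]
Combining this with \eqref{e:nec} at $y=n^{2/3}$ and with \eqref{e:out}, we get
\[
n^{10/3}\bar F(4\sqrt n)=o\big(1+n^{10/3}\bar F(\sqrt n/4)\big).
\]
Let $f(y):=y^{20/3}\bar F(y)$. Taking $n=\lfloor y^2/16\rfloor$ and using the monotonicity of $\bar F$ gives $f(y)=o(1+f(y/17))$. In particular, $f(y)\le(1+f(y/17))/2$ for large $y$. Since $f$ is locally bounded, it is therefore bounded, and the same relation then gives $f(y)\to0$.

\textbf{Proof of (b)} Let $\bar s_n=1+K_nn^{-1/3}$ and $\bx_t=\be_1$. By Lemma~\ref{l:sup}, $Z_n(\bar s_n,\be_1)\to\infty$ in probability. Choose $1\le y_n\to\infty$ such that $\PR(Z_n(\bar s_n,\be_1)>y_n)\ge1/2$ for large $n$. Let $s_t=\bar s_n$ with probability $y_n^{-2}$, and $s_t=0$ otherwise. The laws of $Z$ are tight, $y_n^2\,\PR(Z>y_n)\ge1/2$, and $\E\min(Z^2,y_n^2)\le\E(Z_n^0)^2+1\le C$. So \eqref{e:nec} fails. \qed

\subsection{Proof of Theorem \ref{t:lrv}}
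\textbf{Proof of (a)} Suppose that $\tau_n\to0$ along a sequence $n\to\infty$. Along a subsequence, the processes $(X_t)_{t\in\mathbb Z}$ converge in law on $\R^{\mathbb Z}$ to a stationary process. We keep the notation $X_t,S_N$ for the limit. Bounds on $\rho$, $\phi$ and $\phi^{\rm rev}$ are equivalent to covariance inequalities for bounded continuous functions of finitely many coordinates, so the limit inherits them. By uniform integrability and Theorem~\ref{t:G}(a), it is centered and $\E S_N^2/N\to0$. Finally, $Z_n(s,\bx)\ge Z_n^0$ and $\E Z_t\le C_1$ imply that
\begin{equation}\label{e:dom}
X_0\ \text{stochastically dominates}\ \zeta-C_1 .
\end{equation}

\citet{Bra} showed that if $\sum_j\rho(2^j)<\infty$ and $\E S_N^2\to\infty$, then $\E S_N^2/N$ has a positive limit. Hence a subsequence of $(S_N)$ is bounded in $L^2$, and a further subsequence converges weakly to a centered variable $-g_0$. Let $g_t$ be the shifts of $g_0$. By mixing, $X_N\to0$ weakly in $L^2$, and so
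\[
X_t=g_t-g_{t-1}.
\]
By construction, $g_t$ is a function of $(X_u)_{u>t}$. It is also a function of $(X_u)_{u\le t}$, because $g_t=\lim_NN^{-1}\sum_{j=1}^N(g_t-g_{t-j})$ by the ergodic theorem.

Choose $A$ and $c>0$ such that $\PR(|g_0|\le A)\ge\max\{\phi(r),\phi^{\rm rev}(r)\}+c$. Using $\phi$ in the first line and $\phi^{\rm rev}$ in the second,
\begin{align*}
c\,\PR(g_0>y)&\le\PR(g_0>y,\ g_r\le A)\le\PR(S_r<A-y),\\
c\,\PR(g_r<-y)&\le\PR(g_r<-y,\ g_0\ge-A)\le\PR(S_r<A-y).
\end{align*}
Therefore
\[
\PR(X_1>2y)\le\PR(g_1>y)+\PR(g_0<-y)\le\frac{2r}c\,\PR\Big(X_1<\frac{A-y}r\Big).
\]
By \eqref{e:dom} and \eqref{e:TW}, for large $y$ the left side is at least $e^{-Cy^{3/2}}$ and the right side is at most $e^{-cy^3}$. This is a contradiction.

\textbf{Proof of (b)} We build the centered eigenvalue sequence from independent blocks with sum zero. Only large $n$ matter; for the others we take independent matrices.

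\emph{The marginal law.} Let $f_n$ be the density of $Z_n^0-\E Z_n^0$ for the GOE. The joint density of the ordered eigenvalues is log-concave. By Pr\'ekopa's theorem, so is $f_n$; see also \citet{BK}. If log-concave densities $f_n$ converge weakly to a law with a continuous density $f$, then $f$ is log-concave and $\sup_ye^{c|y|}|f_n(y)-f(y)|\to0$ for some $c>0$ \citep[Proposition~2]{CS}. Here $f$ is the density of $\zeta-\E\zeta$, which is positive by log-concavity and \eqref{e:TW}. Using log-concavity once more, there are $A_0>0$ and $\varrho<1$ such that, for large $n$,
\begin{equation}\label{e:lc}
f_n(y)\le Ce^{-c|y|}\quad(y\in\R),\qquad f_n(\pm(y+1))\le\varrho f_n(\pm y)\quad(y\ge A_0).
\end{equation}

\emph{Tail blocks.} Let $A\ge A_0$ be an integer. For $|y|>A$, put $j=\lfloor|y|\rfloor$, take independent uniform variables $U_1,\ldots,U_j$ on $[0,1]$, and form the block
\[
-\operatorname{sgn}(y)\cdot\big(U_1,\,1-U_1,\,\ldots,\,U_j,\,1-U_j,\ |y|-j,\ -|y|\big).
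\]
Its sum is zero and its last entry is $y$. Give it the weight $f_n(y)\,dy$. The weighted counting measure of all entries of these blocks has a density $f_n\I\{|\cdot|>A\}+e_n$, where $e_n$ is supported on $[-1,1]$. By \eqref{e:lc}, $e_n\le CAe^{-cA}$. Fix $A$ so large that $e_n\le f_n/2$ for large $n$.

\emph{Core blocks.} The remainder $\tilde f_n:=f_n\I\{|\cdot|\le A\}-e_n$ is bounded below on $[-A,A]$, uniformly in large $n$. Its first moment vanishes, because that of $f_n$ does and the tail blocks sum to zero. \citet{PWW} proved that if a probability density on an interval of length $L$ is at least $3/(NL)$, then there are $N$ random variables with this density and a constant sum. So for some fixed $N$ there are random blocks of lengths $N$ and $N+1$, with sum zero, whose entries have density proportional to $\tilde f_n$. Give them the weights $\int\tilde f_n/(2N)$ and $\int\tilde f_n/(2N+2)$.

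\emph{The process.} Over all blocks, the weighted counting measure of the entries now has density $f_n$. Normalize the weights, concatenate i.i.d.\ blocks, and let $(X_t)$ be the stationary version of this regenerative sequence. Then $X_t$ has density $f_n$. Given the blocks, draw the $\bW_t$ independently from the GOE conditioned on $Z_n^0-\E Z_n^0=X_t$. Each $\bW_t$ is a GOE matrix.

\emph{Mixing.} Let the state at time $t$ record $\bW_t$, the type of the current block, its entries so far, and, for a tail block, whether the entry $|y|-j$ has been reached. This is a Markov chain. Suppose that a tail block has so far shown only $i$ paired entries. Then all that is known about $y$ is its sign and that $|y|\ge j_0:=\max(A,\lceil i/2\rceil)$. By \eqref{e:lc}, $|y|<j_0+1$ with conditional probability at least $1-\varrho$. Thus, from every state, the current block ends within $r_1:=N+2A+2$ steps with probability at least $1-\varrho$.

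Both types of core block have probability bounded below, and every integer $\ge N^2$ is a sum of terms $N$ and $N+1$. So from every state, with probability at least $c$, some block ends after exactly $r_1+N^2$ steps, and the chain then starts afresh. This is Doeblin's condition with constants independent of $n$. It gives $\phi(r)\le Ce^{-cr}$.

\emph{The detector.} Let $g_t$ be the sum of the entries of the current block up to time $t$. Then $S_t=g_t-g_0$, and $\E|g_0|\le C$ by \eqref{e:lc}. Hence $\sqrt m\,V_m=O_P(1)$ and
\[
\sqrt m\,D_m(k)=\frac m{m+k}(g_{m+k}-g_0)-(g_m-g_0).
\]
In a tail block with $y<0$, the process $g_t$ reaches $|y|$. So $\liminf_n\PR(g_0>u)>0$ for every $u$. By mixing, $\max_{k\le m}g_{m+k}\to\infty$ in probability as $m,n\to\infty$, and the same follows for $\Gamma^*_{n,m}$. \qed

\subsection{Auxiliary lemmas}\label{ss:au}
Throughout, $\bH$ is truncated and $n$ is large. For $z$ with $\eta=\Im z>0$, put
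\[
G:=(\bH-z)^{-1},\qquad \uG:=\frac1n\tr G,\qquad G_{\bv\bx}:=\bv^\top G\bx,\qquad G_{i\bx}:=G_{\be_i\bx}.
\]
We use the Ward identity $\sum_i|G_{i\bx}|^2=\Im G_{\bx\bx}/\eta$. Let $\msc=\msc(z)$ be the root of $1+z\msc+\msc^2=0$ with positive imaginary part, and let $\Lambda:=|\uG-\msc|$. We have $|\msc|\le1$ and $\msc=-1+\sqrt{z-2}+O(|z-2|)$. Since $\sqrt{1+\mathrm i}=1.098\ldots+\mathrm i\,0.455\ldots$, there is $\kappa_0\in(0,1)$ such that for $z=2+\kappa+\mathrm i\kappa$ with $0<\kappa\le\kappa_0$,
\begin{equation}\label{e:msc}
\Im\msc\asymp\sqrt\kappa,\qquad -\Re\msc\ge1-2\sqrt\kappa,\qquad -\Re\msc+\Im\msc\le1-\tfrac12\sqrt\kappa .
\end{equation}

\begin{lemma}[{\citealp[Lemma~3.1 and Theorems 3.6 and 3.7]{LY}}]\label{l:LY}
A truncated matrix has the following properties.
\begin{itemize}
\item[(i)] W.o.p., $\max_{i,j}|G_{ij}|\le2$ for $|\Re z|\le5$ and $n^{-2/3}\le\eta\le1$. All coordinates of all unit eigenvectors are $\prec n^{-1/2}$.
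\item[(ii)] W.o.p., $\|\bH\|\le3$. Simultaneously for all $j$, $|\mu_j-2|\prec(j/n)^{2/3}$. The Kolmogorov distance between the spectral distribution and the semicircle law is $\prec1/n$.
\item[(iii)] The L\'evy distance between the law of $n^{2/3}(\mu_1-2)$ and its GOE counterpart is at most $n^{-c}$.
\end{itemize}
\end{lemma}

Integration by parts in (ii) gives $\Lambda\prec1/(n\eta)$. For the GOE, $\PR(n^{2/3}|\mu_1-2|>u)\le Ce^{-cu}$ for $u\le n^{2/3}$ \citep{LR}. By (iii), this holds for $\bH$ up to an additive term $2n^{-c}$. By (ii), the tail need only be integrated up to $u=n^\varepsilon$. So for every $q>0$,
\begin{equation}\label{e:undef}
\E\big|n^{2/3}(\mu_1-2)\big|^q\le C_q,\qquad n^{2/3}(\mu_1-2)\convd\zeta .
\end{equation}

\textbf{Cumulant expansion} Let $\partial=\partial_{ij}$ be the derivative with respect to $h_{ij}=h_{ji}$, so that
\[
(1+\delta_{ij})\,\partial G_{\bv\bx}=-G_{\bv i}G_{j\bx}-G_{\bv j}G_{i\bx}.
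\]
For a centered variable $h$ with $|h|\le b$ and cumulants $c_l(h)$, and a smooth function $f$,
\[
\E[hf(h)]=\sum_{l=1}^{l_0}\frac{c_{l+1}(h)}{l!}\,\E f^{(l)}(h)+O_{l_0}\Big(\E|h|^{l_0+2}\sup_{|t|\le b}|f^{(l_0+1)}(t)|\Big),
\]
and $|c_l(h)|\le C_l\E|h|^l$. We apply this to $h=h_{ij}$, with $f$ a polynomial of degree $O(\nu)$ in resolvent entries and normalized traces.

The remainder is negligible for the following reason. On the event in Lemma~\ref{l:LY}(i), the resolvent identity shows that $G_{ii},G_{ij},G_{jj}$ stay bounded when $h_{ij}$ varies by $O(n^{-\delta})$. Apart from these entries, each monomial in a derivative of $f$ contains only $O(\nu)$ factors, and each of them is at most $n^2$. Summed over $i,j$, the remainder is thus $O(n^{C\nu-\delta l_0})$, which is $O(n^{-D})$ for a large fixed $l_0$.

In the terms with $l=1$, we write $c_2(h_{ij})=(1+\delta_{ij})/n+O(\delta_{ij}/n)$. We call the contribution of the last summand the \emph{diagonal correction}.

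\begin{lemma}\label{l:av}
Let $\bH$ be $\nu$-regular and $z=2+\kappa+\mathrm i\kappa$ with $n^{-2/3}\le\kappa\le\kappa_0$. Then $\|\Lambda\|_{2\nu}\le Cn^{-1/3}$.
\end{lemma}

\begin{proof}
Let $Q:=1+z\uG+\uG^2=(\uG-\msc)(\uG-1/\msc)$. Since $\Im\uG>0$, $\Im(1/\msc)\le-c\sqrt\eta$ and $|\msc-1/\msc|\le C\sqrt\eta$, we have
\begin{equation}\label{e:stab}
|Q|\ge c\Lambda(\Lambda+\sqrt\eta),\qquad \Im\uG+|z+2\uG|\le C(\sqrt\eta+\Lambda).
\end{equation}
So it suffices to prove that $\|Q\|_{2\nu}\le C\omega$, where $\omega:=n^{-1/3}\sqrt\eta\ge n^{-2/3}$. Put $\Omega:=\omega+\sqrt{\omega|Q|}$. By \eqref{e:stab}, $(\sqrt\eta+\Lambda)/(n\eta)\le C\Omega$. With $F=Q^{\nu-1}\bar Q^\nu$, the identity $\bH G=1+zG$ gives
\[
\E|Q|^{2\nu}=\frac1n\sum_{i,j}\E[h_{ij}G_{ij}F]+\E[\uG^2F].
\]
Expand the first term and consider $l=1$ without the diagonal correction. The derivative of $G_{ij}$ produces $-\uG^2$, which cancels, and $-n^{-2}\tr G^2$, whose modulus is at most $\Im\uG/(n\eta)\le C\Omega$. Since $(1+\delta_{ij})\partial Q=-2n^{-1}(z+2\uG)(G^2)_{ij}$, the derivative of one factor of $F$ produces a coefficient of modulus at most
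\[
\frac{2|z+2\uG|}{n^3}\tr|G|^3\le\frac{2|z+2\uG|\,\Im\uG}{(n\eta)^2}\le C\Omega^2 .
\]

The other terms are smaller by a power of $n$. Indeed, $\Lambda\prec\sqrt\eta$, and delocalization gives $(G^2)_{uv}\prec\Im\uG/\eta\prec\eta^{-1/2}$ for all $u,v$. So for $r\ge1$ we have $\partial^r\uG\prec1/(n\sqrt\eta)$ and, by \eqref{e:stab}, $\partial^rQ\prec1/n$. Consider a term with $l\ge2$, or a diagonal correction, in which $d$ factors of $F$ are differentiated. We bound the coefficient of the remaining factors.
\begin{itemize}
\item If $d\ge1$, it is $\prec n^{-1/2-d}\le n^{-1/6}\omega^{d+1}$.
\item If $d=0$ and $l=2$, each monomial of $\partial^2G_{ij}$ contains a factor $G_{ij}$. By the Ward identity, the coefficient is at most $Cn^{-1/2}(\Im\uG/(n\eta))^{1/2}\prec n^{-5/6}\le n^{-1/6}\omega$.
\item If $d=0$ and $l\ne2$, it is $O(1/n)$.
\end{itemize}
Altogether,
\[
\E|Q|^{2\nu}\le C\sum_{d=0}^{2\nu-1}\E\big[\Omega^{d+1}|Q|^{2\nu-1-d}\big]+O(n^{-D}).
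\]
By Young's inequality, the right side is at most $\frac12\E|Q|^{2\nu}+C\omega^{2\nu}$.
\end{proof}

\begin{lemma}\label{l:iso}
Under the conditions of Lemma \ref{l:av}, $\|G_{\bx\bx}-\msc\|_{2\nu}\le Cn^{-1/3}$, uniformly in deterministic unit vectors $\bx\in\R^n$.
\end{lemma}

\begin{proof}
\emph{A recursive inequality.} For now, let $z=2+\kappa+\mathrm i\eta$ with $\kappa\le\eta\le1$, and let $\nu'\ge1$ be any integer. Put $\Delta:=G_{\bx\bx}-\msc$ and $g_i:=|G_{i\bx}|$, so that $\|g\|^2=\Im G_{\bx\bx}/\eta$. Suppose that for some deterministic $\gamma\ge1$,
\begin{equation}\label{e:apr}
|G_{\bv\bv}|\le\gamma\quad\text{w.o.p., uniformly in deterministic unit vectors }\bv\in\R^n .
\end{equation}
By polarization, $\max_ig_i\le\gamma$ w.o.p. Since $z+\msc=-1/\msc$,
\[
\E|\Delta|^{2\nu'}=-\msc\,\E\Big[\Big(\sum_{i,j}x_ih_{ij}G_{j\bx}+\msc G_{\bx\bx}\Big)\Delta^{\nu'-1}\bar\Delta^{\nu'}\Big].
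\]
In the term $l=1$ of the expansion, the derivative of $G_{j\bx}$ produces $-\uG G_{\bx\bx}-(G^2)_{\bx\bx}/n$. The derivative of a factor $\Delta$ or $\bar\Delta$ produces $-2G_{\bx\bx}(G^2)_{\bx\bx}/n$ or $-2\bar G_{\bx\bx}\|g\|^2/n$. Sorting all terms by the number $d$ of differentiated factors $\Delta,\bar\Delta$, we obtain
\begin{equation}\label{e:rec}
\E|\Delta|^{2\nu'}\le C\sum_{d=0}^{2\nu'-1}\E\bigg[\Big(A_d+\sum_{l=\max(2,d)}^{l_0}\mathfrak c_{l+1}\Sigma_{l,d}\Big)|\Delta|^{2\nu'-1-d}\bigg]+O(n^{-D}).
\end{equation}
Here $\mathfrak c_l:=\max_{i,j}|c_l(h_{ij})|$. The coefficients from $l=1$, including the diagonal correction, are
\[
A_0=\gamma\Lambda+\frac{\|g\|^2+\|g\|}n,\qquad A_1=\frac{\gamma\|g\|^2+\gamma^2\|g\|}n,\qquad A_d=0\quad(d\ge2).
\]
Finally,
\[
\Sigma_{l,d}:=\max\sum_{i,j}|x_i|\,|\partial^{r_0}G_{j\bx}|\prod_{b=1}^d|\partial^{r_b}G_{\bx\bx}|,
\]
where the maximum runs over $r_0\ge0$ and $r_1,\ldots,r_d\ge1$ with sum $l$. By Lemma~\ref{l:LY}(i), for $r\ge1$ and w.o.p.,
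\begin{equation}\label{e:der}
|\partial^rG_{j\bx}|\le C(g_i+g_j),\qquad |\partial G_{\bx\bx}|\le2g_ig_j,\qquad |\partial^rG_{\bx\bx}|\le C(g_i+g_j)^2 .
\end{equation}
In particular, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:crude}
\Sigma_{l,d}\le C\gamma^{2d}\sum_{i,j}|x_i|(g_i+g_j)\le C\gamma^{2d}\,n\|g\| .
\end{equation}

\emph{An a priori bound.} We show that \eqref{e:apr} holds with $\gamma=2$ at $\eta=\kappa$. It holds at $\eta=1$. Suppose that it holds at some $\eta_1>\kappa$, and let $\eta=\max(\kappa,n^{-\delta/4}\eta_1)$. By the Ward identity, $|\partial_\eta G_{\bv\bv}|\le|G_{\bv\bv}|/\eta$. So \eqref{e:apr} holds at $\eta$ with $\gamma=2n^{\delta/4}$.

At this $\eta$ we have $\|g\|^2\le\gamma n^{2/3}$ w.o.p.\ and $\Lambda\prec n^{-1/3}$. Also $\mathfrak c_{l+1}\le Cn^{-3/2-\delta(l-2)}$. Using \eqref{e:crude}, $d\le l$ and $\delta\le1/18$, we get
\[
\mathfrak c_{l+1}\Sigma_{l,d}\le Cn^{-1/6-\delta(l-2)}\gamma^{2d+1}\le C(n^{-\delta}\gamma^2)^{d+1},
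\]
and the last expression also bounds $A_d$. By Young's inequality, \eqref{e:rec} yields $\|\Delta\|_{2\nu'}\le C_{\nu'}n^{-\delta/2}$ for every $\nu'$. Thus $|\Delta|\le1$ w.o.p. As $\bx$ was arbitrary, \eqref{e:apr} holds at $\eta$ with $\gamma=2$. A bounded number of these steps reaches $\eta=\kappa$.

\emph{The sharp bound.} Now take $\eta=\kappa$, $\gamma=2$ and $\nu'=\nu$. Put $\vartheta:=1+n^{1/3}|\Delta|$. By \eqref{e:msc} and $\nu$-regularity,
\[
\|g\|^2\le\frac{C\sqrt\eta+|\Delta|}\eta\le Cn^{1/3}\vartheta,\qquad
\mathfrak c_{l+1}\le Cn^{-(l+1)/2}+Cn^{-2\nu/3-7/6}.
\]
We claim that w.o.p.
\begin{equation}\label{e:goal}
\mathfrak c_{l+1}\Sigma_{l,d}\le Cn^{-(d+1)/3}\vartheta^{d+1/2}.
\end{equation}
By \eqref{e:crude}, $\Sigma_{l,d}\le Cn^{7/6}\vartheta^{1/2}$. This settles the second summand in the bound on $\mathfrak c_{l+1}$, because $d+1\le2\nu$. For the first summand there are three cases.
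\begin{itemize}
\item If $l\ge d+2$, the same bound gives $n^{-(l+1)/2}\Sigma_{l,d}\le Cn^{-d/2-1/3}\vartheta^{1/2}$.
\item If $l=d+1$, then $d\ge1$, and either $r_0=0$ or $r_1=1$. In both cases \eqref{e:der} provides a factor $g_j$, so
\[
\Sigma_{l,d}\le C\sum_{i,j}|x_i|\,g_j(g_i+g_j)\le C\sqrt n\,\|g\|^2 .
\]
Hence $n^{-(l+1)/2}\Sigma_{l,d}\le Cn^{-d/2-1/6}\vartheta$.
\item If $l=d$, then $d\ge2$, $r_0=0$ and $r_1=\dots=r_d=1$. So $\Sigma_{l,d}\le C\sum_{i,j}|x_i|g_ig_j^2\le C\|g\|^3$. Hence $n^{-(l+1)/2}\Sigma_{l,d}\le Cn^{-d/2}\vartheta^{3/2}$.
\end{itemize}
Each of these bounds implies \eqref{e:goal} in its range of $d$. Moreover, $A_0\le2\Lambda+Cn^{-1/3}$ because $\|g\|^2\le2n^{2/3}$, and $A_1\le Cn^{-2/3}\vartheta$. Multiplying \eqref{e:rec} by $n^{2\nu/3}$, we arrive at
\[
\E\vartheta^{2\nu}\le C\,\E\vartheta^{2\nu-1/2}+C\,\E\big[n^{1/3}\Lambda\,\vartheta^{2\nu-1}\big].
\]
H\"older's inequality and Lemma~\ref{l:av} give $\E\vartheta^{2\nu}\le C$.
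\end{proof}

\begin{lemma}\label{l:crit}
Let $\bH$ be $\nu$-regular, $K\ge0$ and $0<q<\nu$. Uniformly in deterministic orthogonal projections $\Pi$ of rank at most three,
\[
\E\Big[n^{2/3}\big(\lambda(\bH+(1+Kn^{-1/3})\Pi)-2\big)_+\Big]^q\le C .
\]
\end{lemma}

\begin{proof}
Put $\bar s=1+Kn^{-1/3}$. Let $\kappa=un^{-2/3}\le\kappa_0$ with $u\ge\max(1,16K^2)$, and let $z=2+\kappa+\mathrm i\kappa$. Consider the event that $\mu_1\le2+\kappa$ and that $|G_{\bv\bv}-\msc|\le\sqrt\kappa/8$ for all unit vectors $\bv$ in the range of $\Pi$. By polarization, the supremum over $\bv$ is at most a constant times a maximum over at most nine fixed unit vectors. By \eqref{e:undef}, Lemma~\ref{l:iso} and Markov's inequality, the event has probability at least $1-Cu^{-\nu}$.

For $\mu\le2+\kappa$ and $t=(2+\kappa-\mu)/\kappa\ge0$,
\[
\frac1{2+2\kappa-\mu}=\frac1{\kappa(t+1)}\le\frac{t+1}{\kappa(t^2+1)}=-\Re\frac1{\mu-z}+\Im\frac1{\mu-z}.
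\]
On our event, the spectral theorem and \eqref{e:msc} therefore give
\[
\bv^\top(2+2\kappa-\bH)^{-1}\bv\le-\Re G_{\bv\bv}+\Im G_{\bv\bv}\le1-\frac{\sqrt\kappa}4\le\frac1{\bar s}
\]
for all these $\bv$. This means that $\bH+\bar s\Pi\le2+2\kappa$. Hence
\[
\PR\big(\lambda(\bH+\bar s\Pi)>2+2un^{-2/3}\big)\le Cu^{-\nu}
\]
for $\max(1,16K^2)\le u\le\kappa_0n^{2/3}$. By monotonicity, this extends to $u\le2n^{2/3}$ with a larger constant. Since $\lambda(\bH+\bar s\Pi)\le5$ w.o.p., integrating against $u^{q-1}\,du$ completes the proof.
\end{proof}

\small
\begin{thebibliography}{99}
\bibitem[Baik et al.(2005)]{BBP} Baik, J., Ben Arous, G. and P\'ech\'e, S. (2005). Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. \emph{Ann. Probab.} 33, 1643--1697.
\bibitem[Bao et al.(2026a)]{BCLQ} Bao, Z., Cheong, K. M., Li, Y. and Qiu, J. (2026a). A spectral approach for online covariance change point detection. arXiv:2601.22602.
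\bibitem[Bao et al.(2026b)]{BWZ} Bao, Z., Wang, D. and Zhu, Y. (2026b). Eigenvector distribution of random matrices under critical finite-rank deformations. arXiv:2605.30779.
\bibitem[Baslingker and Krishnapur(2024)]{BK} Baslingker, J. and Krishnapur, M. (2024). Log-concavity in one-dimensional Coulomb gases and related ensembles. Preprint.
\bibitem[Billingsley(1968)]{Bil} Billingsley, P. (1968). \emph{Convergence of Probability Measures}. Wiley.
\bibitem[Biroli et al.(2007)]{BBPo} Biroli, G., Bouchaud, J.-P. and Potters, M. (2007). On the top eigenvalue of heavy-tailed random matrices. \emph{Europhys. Lett.} 78, 10001.
\bibitem[Bloemendal and Vir\'ag(2013)]{BV} Bloemendal, A. and Vir\'ag, B. (2013). Limits of spiked random matrices I. \emph{Probab. Theory Related Fields} 156, 795--825.
\bibitem[Bordenave et al.(2020)]{BLZ} Bordenave, C., Lugosi, G. and Zhivotovskiy, N. (2020). Noise sensitivity of the top eigenvector of a Wigner matrix. \emph{Probab. Theory Related Fields} 177, 1103--1135.
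\bibitem[Bradley(1981)]{Bra} Bradley, R. C. (1981). A sufficient condition for linear growth of variances in a stationary random sequence. \emph{Proc. Amer. Math. Soc.} 83, 586--589.
\bibitem[Bykhovskaya et al.(2025)]{BGS} Bykhovskaya, A., Gorin, V. and Sodin, S. (2025). How weak are weak factors? Uniform inference for signal strength in signal plus noise models. arXiv:2507.18554.
\bibitem[Cacciapuoti et al.(2015)]{CMS} Cacciapuoti, C., Maltsev, A. and Schlein, B. (2015). Bounds for the Stieltjes transform and the density of states of Wigner matrices. \emph{Probab. Theory Related Fields} 163, 1--59.
\bibitem[Chan et al.(2021)]{CNY} Chan, N. H., Ng, W. L. and Yau, C. Y. (2021). A self-normalized approach to sequential change-point detection for time series. \emph{Statist. Sinica} 31, 491--517.
\bibitem[Chu et al.(1996)]{CSW} Chu, C.-S. J., Stinchcombe, M. and White, H. (1996). Monitoring structural change. \emph{Econometrica} 64, 1045--1065.
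\bibitem[Cule and Samworth(2010)]{CS} Cule, M. and Samworth, R. (2010). Theoretical properties of the log-concave maximum likelihood estimator of a multidimensional density. \emph{Electron. J. Stat.} 4, 254--270.
\bibitem[D\"ornemann et al.(2025)]{DKKL} D\"ornemann, N., Kokoszka, P., Kutta, T. and Lee, S. (2025). Monitoring for a phase transition in a time series of Wigner matrices. arXiv:2507.04983.
\bibitem[Erd\H{o}s and Xu(2023)]{EX} Erd\H{o}s, L. and Xu, Y. (2023). Small deviation estimates for the largest eigenvalue of Wigner matrices. \emph{Bernoulli} 29, 1063--1079.
\bibitem[Feng(2026)]{Feng} Feng, S. (2026). Variance bounds in product measures without exponential tails. arXiv:2601.15450.
\bibitem[Geng et al.(2026)]{GHLZ} Geng, R., He, Z., Liu, D.-Z. and Zou, G. (2026). BBP transition for deformed inhomogeneous random matrices. arXiv:2610.24796.
\bibitem[Gin\'e et al.(1997)]{GGM} Gin\'e, E., G\"otze, F. and Mason, D. M. (1997). When is the Student $t$-statistic asymptotically standard normal? \emph{Ann. Probab.} 25, 1514--1531.
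\bibitem[G\"otze et al.(2015)]{GNT} G\"otze, F., Naumov, A. and Tikhomirov, A. (2015). Local semicircle law under moment conditions. Part I: The Stieltjes transform. arXiv:1510.07350.
\bibitem[He et al.(2018)]{HKR} He, Y., Knowles, A. and Rosenthal, R. (2018). Isotropic self-consistent equations for mean-field random matrices. \emph{Probab. Theory Related Fields} 171, 203--249.
\bibitem[Ibragimov(1975)]{Ibr} Ibragimov, I. A. (1975). A note on the central limit theorem for dependent random variables. \emph{Theory Probab. Appl.} 20, 135--141.
\bibitem[Khorunzhy et al.(1996)]{KKP} Khorunzhy, A., Khoruzhenko, B. and Pastur, L. (1996). Asymptotic properties of large random matrices with independent entries. \emph{J. Math. Phys.} 37, 5033--5060.
\bibitem[Knowles and Yin(2013)]{KY13} Knowles, A. and Yin, J. (2013). The isotropic semicircle law and deformation of Wigner matrices. \emph{Comm. Pure Appl. Math.} 66, 1663--1749.
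\bibitem[Knowles and Yin(2017)]{KY17} Knowles, A. and Yin, J. (2017). Anisotropic local laws for random matrices. \emph{Probab. Theory Related Fields} 169, 257--352.
\bibitem[Ledoux and Rider(2010)]{LR} Ledoux, M. and Rider, B. (2010). Small deviations for beta ensembles. \emph{Electron. J. Probab.} 15, 1319--1343.
\bibitem[Lee and Schnelli(2018)]{LS} Lee, J. O. and Schnelli, K. (2018). Local law and Tracy--Widom limit for sparse random matrices. \emph{Probab. Theory Related Fields} 171, 543--616.
\bibitem[Lee and Yin(2014)]{LY} Lee, J. O. and Yin, J. (2014). A necessary and sufficient condition for edge universality of Wigner matrices. \emph{Duke Math. J.} 163, 117--173.
\bibitem[Merlev\`ede et al.(2019)]{MPU} Merlev\`ede, F., Peligrad, M. and Utev, S. (2019). Functional CLT for martingale-like nonstationary dependent structures. \emph{Bernoulli} 25, 3203--3233.
\bibitem[Puccetti et al.(2013)]{PWW} Puccetti, G., Wang, B. and Wang, R. (2013). Complete mixability and asymptotic equivalence of worst-possible VaR and ES estimates. \emph{Insurance Math. Econom.} 53, 821--828.
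\bibitem[Ram\'irez et al.(2011)]{RRV} Ram\'irez, J., Rider, B. and Vir\'ag, B. (2011). Beta ensembles, stochastic Airy spectrum, and a diffusion. \emph{J. Amer. Math. Soc.} 24, 919--944.
\bibitem[Shao(1995)]{Shao} Shao, Q.-M. (1995). Maximal inequalities for partial sums of $\rho$-mixing sequences. \emph{Ann. Probab.} 23, 948--965.
\bibitem[Tropp(2012)]{Tropp} Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12, 389--434.
\end{thebibliography}
\end{document}
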